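\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\II}{\mathcal{I}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\ddd}{\mathbf{d}}
\newcommand{\sym}{\mathfrak{S}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}

\begin{document}

\title[A short proof of Murai's theorem]
{A short proof of Murai's theorem on Betti tables of symmetric monomial ideals}
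\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $I_n$ be the restriction to $n$ variables of a monomial ideal in infinitely
many variables that is invariant under all permutations. Murai proved that the
nonzero entries of the Betti table of $I_n$ eventually fill finitely many line
segments, apart from a fixed finite set. We give a short algebraic proof of this
theorem and of its multigraded form, over any field and in the original range
of $n$. After reduction modulo one variable, the relevant strand of the Koszul
complex splits along its monomial basis into summands that do not depend on $n$.
\end{abstract}

\maketitle

\section{Introduction}

Polynomial ideals in infinitely many variables that are invariant under the
infinite symmetric group are generated by finitely many orbits \cite{AH,Co}, and
their restrictions to finitely many variables are expected to have uniform
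homological behavior. For instance, Le, Nagel, Nguyen and R\"omer
\cite{LNNR1,LNNR2} conjectured that regularity and projective dimension are
eventually linear in the number of variables; see \cite{JLR} for a survey. For
monomial ideals, Murai \cite{Mu} proved much more: he found the eventual shape of
the whole Betti table. The aim of this paper is to give a short and elementary
proof of his theorem.

We begin with notation and an example. Fix a field $\kk$. Let
$S_n=\kk[x_1,\dots,x_n]$, with $S_0=\kk$, and let $S_\infty=\bigcup_n S_n$. An
ideal $\II\subset S_\infty$ is {\bf symmetric} if it is invariant under the group
$\sym_\infty$ of permutations of the variables. Throughout, we put
$I_n=\II\cap S_n$. A {\bf partition of length $k$} is a weakly decreasing sequence
$\lambda=(\lambda_1,\dots,\lambda_k)$ of positive integers. We say that $\II$ is
{\bf generated by partitions of length $\le m$} if it is generated by the orbits
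of monomials $x^\lambda=x_1^{\lambda_1}\cdots x_k^{\lambda_k}$ with $k\le m$. Every
symmetric monomial ideal has this property for some $m\geq 1$. For a homogeneous
ideal $I\subset S_n$, write $\beta_{i,j}(I)=\dim_\kk\Tor_i(I,\kk)_j$ and let
\[
\PP(I)=\{(i,j):\beta_{i,i+j}(I)\neq0\}
\]
be the set of nonzero positions of its {\bf Betti table}. As in \cite{Mu}, the
{\bf line segment} with initial point $(i,j)$, slope $c$ and length $\ell$ is
\[
\LL\big((i,j),c,\ell\big)=\{(i+k,j+ck):k=0,1,\dots,\ell\}.
\]

For example, let $\EE$ be generated by the partitions $(3)$ and $(2,2)$, and let
$E_n=\EE\cap S_n$. The Betti table of $E_4$ is
\[
\begin{array}{c|cccc}
 &0&1&2&3\\ \hline
3&4&\cdot&\cdot&\cdot\\
4&6&12&\cdot&\cdot\\
5&\cdot&8&12&\cdot\\
6&\cdot&\cdot&3&4
\end{array}
\]
and for every $n\ge2$ one has (see Example \ref{ex})
\begin{equation}\label{eq:ex}
\PP(E_n)=\LL\big((0,4),1,n-2\big)\cup\LL\big((1,4),1,n-2\big)\cup\{(0,3)\}.
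\end{equation}
Murai's theorem says that this picture is the general one.

\begin{theorem}[{Murai \cite[Theorem 1.1]{Mu}}]\label{main}
Let $m\ge1$, and let $\II\subset S_\infty$ be a symmetric monomial ideal generated
by partitions of length $\le m$. For some finite set
$D\subset\{0,1,\dots,m-1\}\times\ZZ_{\ge0}^2$, the equality
\[
\PP(I_n)=\Bigg(\bigcup_{(i,j,c)\in D}\LL\big((i,j),c,n-m\big)\Bigg)\cup\PP(I_{m-1})
\]
holds for all $n\ge m$.
\end{theorem}

We also prove the multigraded form of the theorem (Theorem \ref{multi}), which
reads off $D$ from $I_m$. The following consequence is due to Murai \cite{Mu} and,
independently, to Raicu \cite{Ra}.

\begin{corollary}\label{cor}
If $\II$ is a nonzero proper symmetric monomial ideal, then for $n\gg0$ the number
$n-\pd(I_n)$ is constant and $\reg(I_n)$ is a linear function of $n$.
\end{corollary}

Our proof rests on one observation. Since $x_n$ is a nonzerodivisor, the Betti
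numbers of $I_n$ can be computed from the Koszul complex of $I_n/x_nI_n$. Suppose
that $u\in I_n$ is a monomial in which $x_n$ has exponent $b$ and $x_j$ has
exponent $b-1$. Exchanging these two variables turns $u$ into $x_ju/x_n$. Hence
\[
x_ju=0\quad\text{in } I_n/x_nI_n.
\]
Thus, in a multidegree whose last entries are all equal, the corresponding
variables contribute nothing to the differential. The complex is then a direct sum
of smaller complexes, and $n$ affects only their shifts and multiplicities.

We know of two earlier routes to Theorem \ref{main}. The proof in \cite{Mu}
compares simplicial complexes attached to $I_n$ and $I_{n+1}$ by an induction and
several Mayer--Vietoris sequences, and \cite[Question 5.1]{Mu} asks for an
algebraic proof. Later, Murai and Raicu \cite{MR} proved an equivariant Hochster
formula, by decomposing the Koszul complex into multi-dimensional complexes built
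from hook Specht modules, and used it to describe how the Betti numbers vary with
$n$. Their work is the closest to ours. It also yields the action of the symmetric
group, which our argument does not, and a binomial formula like the one in
Proposition \ref{key} can be extracted from it. What we contribute is the proof.
It needs no induction and no representation theory, and the summands are spanned by
subsets of the monomial basis. An approach through derived categories is proposed
by Ganapathy \cite{Ga}, who carries it out for $\mathrm{GL}$-equivariant modules.

The ingredients have familiar precedents. Reduction modulo the last variable is
standard, and is used for stable ideals by Aramova and Herzog \cite{ArH}. The
exchange of $x_j$ and $x_n$ is a variant of the argument by which Bj\"orner and
Kalai \cite{BK} compute the homology of a near-cone. Lemma \ref{top} is a form of
\cite[Lemma 2.1]{Mu}, and the passage from the multigraded theorem to Theorem
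\ref{main} follows \cite{Mu}. We prove everything that we take from these sources.

Section 2 contains two elementary lemmas. In Section 3 we state the key
proposition and deduce the main results from it, and in Section 4 we prove it.
Section 5 raises two questions.

\section{Preliminary}

From now on, $\II$ is a symmetric monomial ideal generated by partitions of length
$\le m$, where $m\ge1$. We write $[n]=\{1,\dots,n\}$ and $x^F=\prod_{j\in F}x_j$.
Inside a vector, $b^k$ stands for $k$ entries equal to $b$, and $|\lambda|$ is the
sum of the entries of $\lambda$.

\subsection{Symmetric monomial ideals}
The hypothesis on $m$ enters only through the following lemma.

\begin{lemma}\label{top}
Whether a monomial belongs to $\II$ depends only on its $m$ largest exponents,
counted with multiplicity.
\end{lemma}

\begin{proof}
Let $c_1\ge c_2\ge\cdots$ be the exponents of a monomial $u$, zeros included, and
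let $\lambda$ be a partition of length $k\le m$. If a permutation of $x^\lambda$
divides $u$, then for each $l\le k$ at least $l$ exponents of $u$ are
$\ge\lambda_l$, that is, $c_l\ge\lambda_l$. Conversely, these $k$ inequalities
imply that a permutation of $x^\lambda$ divides $u$. They involve only
$c_1,\dots,c_m$.
\end{proof}

\subsection{Betti numbers via Koszul complexes}
Let $J'\subset J$ be monomial ideals of $S_n$ and let $\ddd\in\ZZ_{\ge0}^n$. The
{\bf multigraded Betti number}
$\beta_{i,\ddd}(J/J')=\dim_\kk\Tor_i(J/J',\kk)_\ddd$ is the dimension of the $i$th
homology of $K(J/J')_\ddd$, the degree $\ddd$ part of the Koszul complex of $J/J'$
on $x_1,\dots,x_n$. This complex has a basis element $e_F$, in homological degree
$|F|$, for each $F\subset[n]$ such that $x^\ddd/x^F$ is a monomial in
$J\setminus J'$. Its differential is
\begin{equation}\label{eq:d}
\partial e_F=\sum_{j\in F}(-1)^{|F\cap[j-1]|}\,e_{F\setminus\{j\}},
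\end{equation}
where symbols that are not basis elements are read as zero.

Appending a zero to $\ddd$ and replacing $I_n$ by $I_{n+1}$ does not change
$K(I_n)_\ddd$. By symmetry, permuting the entries of $\ddd$ does not change
$\beta_{i,\ddd}(I_n)$. So if we put
\[
\FF_k=\{(i,\lambda):\lambda\text{ is a partition of length $k$ and }
\beta_{i,\lambda}(I_k)\ne0\},
\]
allowing the empty partition when $k=0$, then
\begin{equation}\label{eq:sort}
\beta_{i,\ddd}(I_n)\neq0\iff(i,\lambda)\in\FF_0\cup\dots\cup\FF_n,
\end{equation}
where $\lambda$ lists the nonzero entries of $\ddd$ in decreasing order.

Now let $n\geq1$ and suppose that all entries of $\ddd$ are positive. We call a set
$F\subset[n-1]$ {\bf critical} if
\[
x^\ddd/x^F\in I_n\quad\text{and}\quad x^\ddd/(x^Fx_n)\notin I_n .
\]

\begin{lemma}\label{crit}
The elements $e_F$ with $F$ critical, together with the differential
\eqref{eq:d}, form a complex $Q$ with $\dim_\kk H_i(Q)=\beta_{i,\ddd}(I_n)$ for all
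$i$. In particular, $\beta_{i,\ddd}(I_n)=0$ unless $0\le i\le n-1$.
\end{lemma}

\begin{proof}
The other basis elements of $K(I_n)_\ddd$ come in pairs $e_F,e_{F\cup\{n\}}$, where
$F\subset[n-1]$ and $x^\ddd/(x^Fx_n)\in I_n$. They span a subcomplex. This
subcomplex is exact, since $e_F\mapsto(-1)^{|F|}e_{F\cup\{n\}}$,
$e_{F\cup\{n\}}\mapsto0$ is a contracting homotopy. The quotient by it is $Q$.
\end{proof}

In other words, $Q$ is the degree $\ddd$ part of the Koszul complex of
$I_n/x_nI_n$ on $x_1,\dots,x_{n-1}$.

\subsection{Warm up: The ideal generated by $(3)$ and $(2,2)$}\label{warm}
This subsection is only an illustration. Consider the ideal $E_n$ of the
introduction, with $n\ge2$. In degree $(2^n)$, a set is critical exactly when it
omits one element of $[n-1]$. In degree $(3,2^{n-1})$, the only critical set is
$[n-1]$. In both cases the differential of $Q$ vanishes, so
\[
\beta_{n-2,(2^n)}(E_n)=n-1\quad\text{and}\quad\beta_{n-1,(3,2^{n-1})}(E_n)=1 .
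\]
The values may change with $n$, but the difference between $n$ and the homological
degree does not.

\section{Main results}

The last remark of \S\ref{warm} is an instance of the following proposition, which
is proved in Section 4.

\begin{proposition}\label{key}
Let $t\ge0$ and $b\ge1$, and let $\aaa=(a_1,\dots,a_t)$ have all entries greater
than $b$. There are integers $h_{r,q}\ge0$, independent of $n$, such that
\[
\beta_{n-q,(\aaa,b^{n-t})}(I_n)=\sum_{0\le r<m-t}\binom{n-t-1}{r}\,h_{r,q}
\]
for all $q\in\ZZ$ and all $n\ge\max\{m,t+1\}$.
\end{proposition}

By \eqref{eq:sort}, the next theorem determines all nonzero multigraded Betti
positions of every $I_n$ from those of $I_m$. It is equivalent to
\cite[Theorem 3.2]{Mu}.

\begin{theorem}\label{multi}
For all $n\ge m$,
\[
\FF_n=\big\{\big(i+n-m,(\lambda,\lambda_m^{n-m})\big):(i,\lambda)\in\FF_m\big\}.
\]
\end{theorem}

\begin{proof}
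Write a partition of length $n$ as $(\aaa,b^{n-t})$, where $b$ is its smallest part
and $\aaa$ consists of the $t$ larger parts. If $t\ge m$, the sum in Proposition
\ref{key} is empty, so this partition does not occur in $\FF_n$. The partitions
with $t<m$ are exactly the $(\lambda,\lambda_m^{n-m})$ with $\lambda$ of length
$m$, namely $\lambda=(\aaa,b^{m-t})$. For these, all the binomial coefficients in
the sum are positive, because $r\le m-t-1\le n-t-1$. So the sum is nonzero if and
only if $h_{r,q}\neq0$ for some $r<m-t$, a condition that does not involve $n$.
Hence $(n-q,(\aaa,b^{n-t}))\in\FF_n$ if and only if $(m-q,\lambda)\in\FF_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{eq:sort}, $\PP(I_n)$ consists of the points $(i,|\lambda|-i)$ with
$(i,\lambda)\in\FF_0\cup\dots\cup\FF_n$. The sets $\FF_0,\dots,\FF_{m-1}$
contribute $\PP(I_{m-1})$. By Theorem \ref{multi}, for $0\le k\le n-m$ the set
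$\FF_{m+k}$ contributes the points
\[
\big(i+k,\ |\lambda|-i+(\lambda_m-1)k\big)\quad\text{with }(i,\lambda)\in\FF_m .
\]
So the required equality holds with
\[
D=\{(i,\,|\lambda|-i,\,\lambda_m-1):(i,\lambda)\in\FF_m\}.
\]
This set is finite, since $I_m$ has a finite minimal free resolution. It lies in
$\{0,\dots,m-1\}\times\ZZ_{\ge0}^2$, since $0\le i\le m-1$ by Lemma \ref{crit},
while $|\lambda|\ge m$ and $\lambda_m\ge1$.
\end{proof}

\begin{example}\label{ex}
We have $E_1=(x_1^3)$ and $E_2=(x_1^3,x_1^2x_2^2,x_2^3)$, so that
$\FF_1=\{(0,(3))\}$ and $\FF_2=\{(0,(2,2)),(1,(3,2))\}$. Hence
$D=\{(0,4,1),(1,4,1)\}$, which gives \eqref{eq:ex}.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor}]
For $n\ge m$, a prime ideal containing $I_n$ contains one of any $m$ variables. So
$I_n$ has height at least $n-m+1$, and $\pd(I_n)\ge n-m$. As this is unbounded, $D$
is nonempty. By Theorem \ref{main}, for $n\gg0$ we have
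$\pd(I_n)=n-m+\max\{i:(i,j,c)\in D\}$. Also, $\reg(I_n)$ is the maximum of finitely
many linear functions of $n$, and so is eventually linear.
\end{proof}

\section{Proof of Proposition \ref{key}}

We first define the numbers $h_{r,q}$. For $r\ge0$, put
\[
w_r=(x_{t+1}\cdots x_{t+r})^{b}\,(x_{t+r+1}\cdots x_{t+r+m})^{b-1}
\quad\text{and}\quad
J_r=\{f\in S_t:fw_r\in\II\}.
\]
Each $J_r$ is a monomial ideal of $S_t$, and $J_r\subset J_{r+1}$ because $w_r$
divides $w_{r+1}$. Let
\[
C_r=K(J_{r+1}/J_r)_\aaa\quad\text{and}\quad h_{r,q}=\dim_\kk H_{t+r+1-q}(C_r).
\]
None of these objects involves $n$.

\begin{proof}[Proof of Proposition \ref{key}]
Let $Q$ be the complex of Lemma \ref{crit} for $\ddd=(\aaa,b^{n-t})$, and let
$B=\{t+1,\dots,n-1\}$. Every $F\subset[n-1]$ is uniquely of the form
$F=G\cup(B\setminus R)$ with $G\subset[t]$ and $R\subset B$, and then
\begin{equation}\label{eq:u}
x^\ddd/x^F=v\cdot\prod_{j\in R\cup\{n\}}x_j^{b}\cdot\prod_{j\in B\setminus R}x_j^{b-1},
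\qquad\text{where } v=x^\aaa/x^G .
\end{equation}
Note that each of $x_1,\dots,x_t$ has exponent at least $b$ in $v$.

\smallskip
{\bf Step 1: $Q$ splits.}
Let $F$ be critical, let $u=x^\ddd/x^F$, and let $j\in F\cap B$. By \eqref{eq:u},
exchanging $x_j$ and $x_n$ turns $u$ into $x_ju/x_n$. So $x_ju/x_n\in I_n$, and
$F\setminus\{j\}$ is not critical. Therefore the differential of $Q$ removes only
elements of $G$, and
\[
Q=\bigoplus_{R\subset B}Q_R
\]
as complexes, where $Q_R$ is spanned by the critical sets $F$ with
$B\setminus F=R$.

\smallskip
{\bf Step 2: $Q_R$ is a shift of $C_r$, where $r=|R|$.}
The $n$ exponents in \eqref{eq:u} are those of $v$, then $r+1$ copies of $b$, then
copies of $b-1$. Since $n\ge m$, the monomial $x^\ddd/x^F$ has the same $m$ largest
exponents as $vw_{r+1}$. Dividing by $x_n$ changes one $b$ into $b-1$, so
$x^\ddd/(x^Fx_n)$ has the same $m$ largest exponents as $vw_r$. By Lemma \ref{top},
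\[
F\text{ is critical}\iff x^\aaa/x^G\in J_{r+1}\setminus J_r .
\]
Thus $e_F\mapsto e_G$ is a bijection from the basis of $Q_R$ to that of $C_r$. The
signs in \eqref{eq:d} agree, because the elements of $G$ precede those of $B$. So
it is an isomorphism of complexes, lowering homological degree by
$|B\setminus R|=n-t-1-r$. Hence $\dim_\kk H_{n-q}(Q_R)=h_{r,q}$.

\smallskip
{\bf Step 3: Counting.}
If $t+r\ge m$, then $vw_r$ and $vw_{r+1}$ have the same $m$ largest exponents for
every $G\subset[t]$, so $C_r=0$ by Lemma \ref{top}. For each $r<m-t$, the set $B$
has $\binom{n-t-1}{r}$ subsets $R$ of size $r$. Summing over $R$ and using Lemma
\ref{crit} gives the formula.
\end{proof}

\begin{remark}
Written out, the formula is
\[
\beta_{i,(\aaa,b^{n-t})}(I_n)
=\sum_{0\le r<m-t}\binom{n-t-1}{r}\,\beta_{i-(n-t-1-r),\,\aaa}(J_{r+1}/J_r).
\]
So the values of the Betti numbers along a line segment, and not only their
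nonvanishing, are governed by the finitely many $S_t$-modules $J_{r+1}/J_r$.
\end{remark}

\section{Questions and Problems}

\subsection*{Free resolutions}
Our splitting concerns one multidegree at a time, and the variable that we single
out depends on that multidegree. It therefore says nothing about the maps in a
minimal free resolution. The following is a version of \cite[Problem 5.3]{Mu}.

\begin{question}
Can the maps in a minimal free resolution of $I_n$ be described in terms of
resolutions of the modules $J_{r+1}/J_r$, as $t$ and $b$ vary?
\end{question}

\subsection*{Several rows of variables}
The conjectures in \cite{LNNR1,LNNR2} also cover rings
$\kk[x_{i,j}:1\le i\le c,\ j\ge1]$, with permutations acting on the second index.
There the exponents attached to an index $j$ form a vector. Vectors are only
partially ordered, so Lemma \ref{top} has no immediate analogue.

\begin{question}
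Is there a splitting like that of Section 4 for symmetric monomial ideals with
$c\ge2$ rows of variables?
\end{question}

\end{document}
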